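# Quotient Spaces via Finite Subsets of Orbits

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A moduli space usually starts out as the set of orbits of a group acting on a parameter space, and the task is to give this set a geometric structure. Schemes do not suffice, even for finite groups. Algebraic spaces do, provided the action is proper. The basic result is the following.

**1.1 Theorem** [Kollár97, 1.5]. *Let $S$ be an excellent scheme. Let an affine group scheme $G$ of finite type over $S$ act properly on a separated algebraic space $X$ of finite type over $S$. Suppose that $G$ is reductive over $S$, or that $S$ is the spectrum of a field of positive characteristic. Then there is a geometric quotient $X\to Z$, where $Z$ is a separated algebraic space of finite type over $S$.*

**1.2 Known Proofs.** Kollár starts from Seshadri's work on normal spaces. He removes normality by means of push-outs, the Frobenius morphism and reductive invariant theory.

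A direct proof, valid for flat groupoids with finite stabilizer, was found by [Keel-Mori97] and streamlined in [Conrad05; Rydh13; Stacks]. The streamlined argument is still the model for new variants [Peng26]. It has six steps.

(1.2.1) Cut the orbits by a flat, quasi-finite slice.

(1.2.2) Make the slice finite over an étale cover of $X$.

(1.2.3) Show that the locus where this cover is fixed-point reflecting, that is, preserves stabilizers, is open and still covers $X$.

(1.2.4) Form the quotient of the cover by taking norms.

(1.2.5) Prove that étale, fixed-point reflecting morphisms are pulled back from étale morphisms between the quotients.

(1.2.6) Glue.

Step (1.2.5) is a form of Luna's fundamental lemma. It rests on effective descent of étale morphisms along nonflat maps [Kollár97, 2.14; Rydh13, §3], or on an analysis of groupoids over strictly Henselian rings [Keel-Mori97, 6.3].

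This note gives a proof that needs neither (1.2.3) nor (1.2.5). Fixed-point reflecting morphisms do not occur, and neither do stacks or Hilbert schemes. In both cases of (1.1) the group is flat and the base is locally Noetherian, so it is enough to prove the following.

**1.3 Theorem.** *Let $S$ be a locally Noetherian scheme. Let a flat affine group scheme $G$ of finite type over $S$ act properly on a separated algebraic space $X$ of finite type over $S$. Then there is a geometric quotient $f:X\to Z$, where $Z$ is a separated algebraic space of finite type over $S$.*

**1.4 The Method.** Let $U\to X$ be a slice. We use the étale cover
$$W=\{(x,F): x\in X,\ F \text{ a nonempty finite set of points of } U \text{ in the orbit of } x\}.$$
The group moves $x$ and does not move $F$.

The cover $W\to X$ is determined by a closed *subset* of $X\times U$, namely the pairs that lie in one orbit. An invariant closed subset descends to any geometric quotient, simply because the quotient has the quotient topology. So the étale morphisms required for gluing can be written down (3.6), and no descent theorem is needed to produce them.

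The resulting étale atlas of $Z$ is the scheme of nonempty finite subsets of $U$ contained in a single orbit. Two subsets are identified when they lie in the same orbit.

**1.5 Comments.** (1.5.1) The steps that remain are not new, although they are proved here in full.

- The slicing argument (3.1) is that of [SGA3, V.7.2; Keel-Mori97, 3.3].
- The norm argument (2.3) goes back to [SGA3, V.4.1]. The use of a generic linear form is from [Keel-Mori97, §5].
- Parametrizing open and closed pieces of fibers is the idea of [Keel-Mori97, §4]. The functor in (3.2) is a variant of the "finite part of a morphism" of [Stacks].
- The pattern of the gluing is Deligne's; see [Knutson71, p. 183; Kollár97, 2.17].

What appears to be new is to take finite parts of the set-theoretic *image* of $G\times U$ in $X\times U$, together with the consequence (3.6). Example (3.7) shows the difference.

(1.5.2) The Keel–Mori theorem also covers some nonproper actions, and it shows that the quotient is categorical among algebraic spaces. These statements are not part of (1.1), and we neither prove nor use them.

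**1.6 Contents of the Sections.** Section 2 constructs quotients in the presence of a finite flat slice. Section 3 constructs $W$. The proof of (1.3) is completed in section 4.

**1.7 Technical Assumptions.** From now on $S,G,X$ are as in (1.3), and unmarked products are over $S$. Algebraic spaces are as in [Stacks]. All spaces other than test schemes $T$ and geometric points are locally of finite type over $S$. The letter $K$ denotes an algebraically closed field over $S$.

Properness of the action means that
$$\Psi:G\times X\to X\times X,\qquad (g,x)\mapsto (gx,x)$$
is proper. It is also affine, since $G$ is affine and $X$ is separated. Hence $\Psi$ is finite.

Besides textbook commutative algebra and the openness of the flat and quasi-finite loci, we use the following general facts. None of them involves a group.

(1.7.1) Let $Y'\to Y$ be separated and locally quasi-finite, with $Y$ a scheme. Then $Y'$ is a scheme. If $Y$ is affine and $Y'$ is quasi-compact, then $Y'$ is quasi-affine. If $Y'\to Y$ is proper, it is finite. [Knutson71, II.6.16; EGA, IV.18.12.4, IV.18.12.12]

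(1.7.2) For $Y'\to Y$ as in (1.7.1), let $F_0$ be a finite subset of the fiber over a geometric point $y$. There is an étale neighborhood $(V,v)$ of $y$ and an open and closed subscheme of $Y'\times_YV$, finite over $V$, whose fiber over $v$ is $F_0$. [EGA, IV.18.12.1; Stacks, 04HF]

(1.7.3) Let $(A,\mathfrak m)\to B$ be a flat local homomorphism of Noetherian local rings. If $f_1,\dots,f_n\in B$ form a regular sequence on $B/\mathfrak mB$, then $B/(f_1,\dots,f_n)$ is flat over $A$. [Matsumura86, Corollary to 22.5]

(1.7.4) The quotient of a scheme by an étale equivalence relation is an algebraic space, and the scheme is an étale cover of it. [Stacks, 02WW]

(1.7.5) A universally closed monomorphism of schemes, locally of finite type, is a closed immersion. [Stacks, 04XV]

## 2. Geometric Quotients and Norms

This section recalls the definition of a geometric quotient and treats the one case in which invariant functions have to be constructed.

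**2.1 Definition.** Let $Y$ be a $G$-space. An invariant morphism $q:Y\to Z$ is a *geometric quotient* if:

(2.1.1) $Y(K)/G(K)\to Z(K)$ is bijective for every $K$.

(2.1.2) $q$ is universally submersive.

(2.1.3) $\mathcal O_Z=(q_*\mathcal O_Y)^G$ as étale sheaves.

By (1.7), $q$ is automatically locally of finite type. Each condition is preserved by étale base change on $Z$, and can be checked after a surjective étale base change.

A subset of $Y$ is *stable* if its set of $K$-points is preserved by $G(K)$ for every $K$. We also note the following.

(2.1.4) The action and the projection $G\times Y\rightrightarrows Y$ differ by the automorphism $(g,y)\mapsto(g,gy)$. So both are flat and open, and the base change of a $G$-morphism $h:Y'\to Y$ by either of them is $1_G\times h$.

**2.2 Lemma** (cf. [Mumford-Fogarty82, 0.1]). *Let $q:Y\to Z$ be a geometric quotient.*

(2.2.1) *For any $T\to Z$, a stable closed (resp. open) subset of $Y\times_ZT$ is the preimage of a closed (resp. open) subset of $T$.*

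(2.2.2) *Every invariant morphism $h$ from $Y$ to a scheme factors uniquely through $q$.*

*Proof.* By (2.1.1) a stable subset is the preimage of its image. Thus (2.2.1) follows from (2.1.2).

For an affine open subset $H$ of the target of $h$, write $h^{-1}(H)=q^{-1}(Z_H)$ with $Z_H\subset Z$ open. The homomorphism $\mathcal O(H)\to\mathcal O(h^{-1}H)^G=\mathcal O(Z_H)$ gives the unique factorization over $Z_H$. By uniqueness, these factorizations glue. ∎

**2.3 Proposition.** *Let $W$ be a $G$-space, separated over $S$. Let $U'$ be a scheme whose quasi-compact open subsets are quasi-affine. Let $U'\to W$ be a morphism such that*
$$a:G\times U'\to W,\qquad (g,u)\mapsto gu$$
*is finite, flat and surjective. Then there is a geometric quotient $q:W\to Q$, where $Q$ is a scheme locally of finite type over $S$.*

*Proof.* By (2.2), quotient schemes of stable open subsets glue. The hypotheses pass to such a subset if we replace $U'$ by its preimage. We may therefore shrink $W$ to any stable neighborhood of a given point $w$.

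The $G$-saturation of a quasi-compact open set is open and quasi-compact, and the degree of $a$ is constant on orbits. So we may assume that $S=\operatorname{Spec}C$, that $W$ is quasi-compact and that $a$ has constant degree. Then $U'$ is quasi-compact, hence open in $\operatorname{Spec}B$, where $B=\mathcal O(U')$.

View the elements of $B$ as invariant functions on $G\times U'$. Since $a$ is faithfully flat, $a^*$ embeds $A=\mathcal O(W)^G$ in $B$. Let $N$ be the norm along $a$. Norms commute with base change, so by (2.1.4) $N$ maps $B$ to $A$, and likewise $B[t_0,\dots,t_n]$ to $A[t_0,\dots,t_n]$. By Cayley–Hamilton, every $b\in B$ is a root of the monic polynomial $N(t-b)\in A[t]$. Thus $B$ is integral over $A$, and $N(b)\in bB$.

By prime avoidance, choose $b\in B$ vanishing on $\operatorname{Spec}B\setminus U'$ but at no point of the finite set $p_2(a^{-1}(w))$. Then $N(b)$ does not vanish at $w$, and the affine open set $\{N(b)\ne0\}\subset\operatorname{Spec}B$ lies in $U'$. After shrinking $W$ to $\{N(b)\neq 0\}$ and renaming the rings, we may assume that
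$$U'=\operatorname{Spec}B,\qquad B=C[b_1,\dots,b_n].$$

Now $B$ is finite over $A$, so $A$ is of finite type over $C$ by the Artin–Tate lemma. Let $q:W\to Q=\operatorname{Spec}A$ be the natural morphism. The composite $U'\to W\to Q$ is finite and surjective. Hence $q$ is universally submersive and is onto on $K$-points. Condition (2.1.3) holds because $A$ is the equalizer of $\mathcal O(W)\rightrightarrows\mathcal O(G\times W)$, and this commutes with flat base change on $A$.

Finally, for $y\in W(K)$, the value at $q(y)$ of $N(t_0+\sum t_ib_i)$ is
$$\prod_{(g,u)\in a^{-1}(y)}\Big(t_0+\sum_i t_i\,b_i(u)\Big)^{m(g,u)},$$
where $m(g,u)\geq1$ is the length of the fiber at $(g,u)$. By unique factorization, $q(y)$ determines the nonempty set of those $u\in U'(K)$ that map into the orbit of $y$. So $q(y)$ determines the orbit. ∎

## 3. Finite Subsets of a Slice

Here we construct the cover $W\to X$ of (1.4) and prove its two properties, (3.5) and (3.6).

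**3.1 Lemma.** *There is a disjoint union $U$ of affine schemes and a morphism $U\to X$ such that $G\times U\to X$, $(g,u)\mapsto gu$, is flat, locally quasi-finite and surjective.*

*Proof.* Let $V\to X$ be étale with $V$ affine. Let $v\in V$ be a closed point, with residue field $k$ and images $x\in X(k)$ and $s\in S$. The morphism $(G\times V)\times_XV\to V$ is flat. Its fiber over $v$ is the $k$-scheme
$$P=\{(g,v'):gv'=x\},$$
which contains the point $z=(e,v)$.

The projection $P\to G_k$ is a base change of $V\to X$, hence étale. The group $G_k$ is Cohen–Macaulay, because over $\bar k$ its Cohen–Macaulay locus is open, nonempty and translation invariant. Thus $P$ is Cohen–Macaulay.

The projection $P\to V_s$ is finite, since $\Psi$ is finite and $k$ is finite over $k(s)$. So the maximal ideal $\mathfrak m_v\subset\mathcal O(V)$ generates an ideal of definition of $\mathcal O_{P,z}$. By prime avoidance there are $f_1,\dots,f_n\in\mathfrak m_v$ which form a system of parameters, and hence a regular sequence, in $\mathcal O_{P,z}$. Let $V'\subset V$ be their zero scheme. By (1.7.3), $G\times V'\to X$ is flat at $(e,v)$, and it is quasi-finite there by construction.

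The open set where $G\times V'\to X$ is flat and quasi-finite commutes with flat base change. By (2.1.4) it is stable. Hence it contains $G\times U_v$ for some affine neighborhood $U_v\subset V'$ of $v$.

Let $U=\coprod U_v$, where $V$ runs through an étale cover of $X$ and $v$ through the closed points of $V$. The image of $G\times U$ in $X$ is open. Its preimage in each $V$ contains all closed points, so it is the whole of $V$. ∎

We fix such a $U$ for the rest of the paper.

**3.2 Definition.** Let $Y$ be an algebraic space and $I\subset Y\times U$ a closed subset. For $T\to Y$, let $I_T\subset T\times U$ be its preimage. We call $I$ a *discrete family* over $Y$ if every $I_T\to T$ is open with discrete fibers.

A *finite part* of $I_T$ is an open and closed subset $F\subset I_T$ which is finite and surjective over $T$. Here $F$ may be given any structure of closed subscheme of $T\times U$. The choice does not matter: by (1.7.1), finiteness amounts to being quasi-compact and universally closed.

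Let $\operatorname{Fin}(I/Y)$ be the functor that sends a $Y$-scheme $T$ to the set of finite parts of $I_T$. It is an étale sheaf. Its points over $y\in Y(K)$ are the nonempty finite subsets of $I_y\subset U(K)$. For every $Y'\to Y$ we have, by definition,
$$\operatorname{Fin}(I_{Y'}/Y')=Y'\times_Y\operatorname{Fin}(I/Y).\tag{3.2.1}$$

**3.3 Lemma.** *If $I$ is a discrete family over $Y$, then $M=\operatorname{Fin}(I/Y)$ is an algebraic space, étale and separated over $Y$.*

*Proof.* Let $F_1,F_2$ be finite parts of $I_T$. Their symmetric difference is open in $I_T$ and finite over $T$, so its image in $T$ is open and closed. The $F_i$ become equal over $T'\to T$ exactly when $T'$ misses this image. Thus $M\to M\times_YM$ is an open and closed immersion.

Let $V$ be an affine scheme étale over $Y$, and $V\to M$ a $Y$-morphism. For every $T\to M$, the product $V\times_MT$ is then open in $V\times_YT$. So $V\to M$ is representable and étale.

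By (1.7.2), a geometric point of $M$ extends to an open and closed subset $F\subset I_V$, finite over an étale neighborhood $V$. Since $F\to V$ is open, we can shrink $V$ to make it surjective. Hence the morphisms $V\to M$ form an étale atlas. ∎

**3.4 Construction.** The morphism
$$\pi:G\times U\to X\times U,\qquad (g,u)\mapsto(gu,u)$$
is a base change of $\Psi$, hence finite. Let $I$ be its image. This is a closed subset, and by (3.1) it is a discrete family over $X$ with nonempty fibers. For $x\in X(K)$, the fiber $I_x$ consists of the points of $U(K)$ that map into the orbit of $x$. Set
$$W=\operatorname{Fin}(I/X).$$

For $x\in X(T)$ and $g\in G(T)$, the preimages of $I$ under $x$ and under $gx$ are the same subset of $T\times U$, since they have the same geometric points. Therefore
$$g\cdot(x,F)=(gx,F)$$
defines an action of $G$ on $W$. By (3.3), $W\to X$ is a separated, surjective and étale $G$-morphism.

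**3.5 Proposition.** *There is a geometric quotient $q:W\to Q$, where $Q$ is a scheme locally of finite type over $S$.*

*Proof.* The base change $(G\times U)\times_XW\to W\times U$ of $\pi$ is finite, with image $I_W$. Let $E$ be the preimage of the universal finite part of $I_W$. It is an open and closed subspace, finite and surjective over $W$. It is flat over $W$ by (3.1).

A $T$-point of $E$ is a triple $(g,u,F)$, where $F$ is a finite part over $gu\in X(T)$ containing the graph of $u$ as a set. By (3.4) this condition does not depend on $g$. Hence
$$E=G\times U',\qquad\text{where } U'=\{(u,F):u\in F\}\text{ is open in }U\times_XW,$$
and $E\to W$ is $(g,u')\mapsto gu'$.

Since $U'\to U$ is étale and separated, (1.7.1) shows that $U'$ is a scheme whose quasi-compact open subsets are quasi-affine. Now apply (2.3). ∎

The next observation takes the place of (1.2.3) and (1.2.5).

**3.6 Proposition.** *Let $Y\to X$ be a $G$-morphism, and $Y\to Y_0$ a geometric quotient with $Y_0$ a scheme. Then there is a scheme $Y_1$, étale over $Y_0$, and a $G$-isomorphism over $Y$*
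$$Y\times_XW\cong Y\times_{Y_0}Y_1.$$
*In particular, $Y\times_XW\to Y_1$ is a geometric quotient.*

*Proof.* The closed subset $I_Y\subset Y\times U$ is stable. By (2.2.1) it is the preimage of a closed subset $J\subset Y_0\times U$.

The geometric fibers of $J$ are those of $I_Y$. Images of subsets commute with base change, so openness of a map can be checked after a submersive base change. Hence $J$ is a discrete family. Set $Y_1=\operatorname{Fin}(J/Y_0)$, which is a scheme étale over $Y_0$ by (3.3) and (1.7.1). Applying (3.2.1) twice gives
$$Y\times_XW=\operatorname{Fin}(I_Y/Y)=Y\times_{Y_0}Y_1.$$
On both sides the action is $g\cdot(y,F)=(gy,F)$. ∎

**3.7 Example.** Let $G=\{\pm1\}$ act on $X=U=\mathbb A^1_{\mathbb C}$. Then $I$ is the pair of lines $u=\pm x$, and
$$W=\mathbb A^1\sqcup(\mathbb A^1\setminus0)\sqcup(\mathbb A^1\setminus0),$$
corresponding to $F=\{x,-x\}$, $\{x\}$ and $\{-x\}$. The group interchanges the last two pieces. So $Q=(\mathbb A^1/G)\sqcup(\mathbb A^1\setminus0)$, which is étale over $\mathbb A^1/G$.

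In $G\times U$ the two lines are disjoint. Its finite parts over $X$ form three full copies of $\mathbb A^1$, and they lead to the ramified chart $\mathbb A^1\to\mathbb A^1/G$. Step (1.2.3) serves to delete the ramification point. With $I$ in place of $G\times U$, that point never appears.

## 4. Construction of the Quotient

It remains to divide $Q$ by the relation of lying in the same orbit. Write $W_2=W\times_XW$ and $W_3=W\times_XW\times_XW$.

**4.1 Notation.** Applying (3.6) to $q:W\to Q$ gives a scheme $R$, a geometric quotient $\rho:W_2\to R$ and an étale morphism $r_1:R\to Q$. By (2.2.2) the exchange of the factors of $W_2$ descends to an involution $\iota$ of $R$. Put $r_2=r_1\circ\iota$. For $i=1,2$, the morphism $r_i$ is étale and the square
$$\begin{array}{ccc}W_2&\xrightarrow{\ p_i\ }&W\\ {\scriptstyle\rho}\big\downarrow&&\big\downarrow{\scriptstyle q}\\ R&\xrightarrow{\ r_i\ }&Q\end{array}\tag{4.1.1}$$
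is cartesian.

For $(x,F)\in W(K)$, the set $F$ determines the orbit of $x$, and $G(K)$ does not move $F$. Thus (2.1.1) gives:

(4.1.2) $Q(K)$ is the set of nonempty finite subsets $F\subset U(K)$ that map into a single orbit. $R(K)$ is the set of pairs $(F_1,F_2)$ of such subsets that map into the same orbit.

**4.2 Lemma.** *The morphism $(r_1,r_2):R\to Q\times Q$ is an étale equivalence relation.*

*Proof.* It is unramified because $r_1$ is étale, and it is injective on geometric points by (4.1.2). So its diagonal is a surjective open immersion, and it is a monomorphism.

The involution $\iota$ gives symmetry. By (2.2.2) the diagonal $W\to W_2$ descends to $Q\to R$, which gives reflexivity. By (4.1.1),
$$W_3=W_2\times_{p_2,W,p_1}W_2=W\times_Q(R\times_{r_2,Q,r_1}R).$$
Hence $W_3\to R\times_QR$ is an étale base change of $q$, and so a geometric quotient. Therefore $p_{13}:W_3\to W_2$ descends to $R\times_QR\to R$, which gives transitivity. In each case the required compatibility with $r_1,r_2$ follows from the uniqueness in (2.2.2). ∎

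**4.3 Proof of (1.3).** Let $Z=Q/R$. By (1.7.4) this is an algebraic space, locally of finite type over $S$. The composite $W\to Q\to Z$ has equal pull-backs to $W_2$. Since $W\to X$ is an étale cover, it comes from a morphism $f:X\to Z$. This morphism is invariant, as one checks on the cover $G\times W\to G\times X$.

By (4.1.2), $Z(K)=Q(K)/R(K)$ is the set of orbits in $X(K)$. A $K$-point of $X\times_ZQ$ is thus a pair $(x,F)$ such that $F$ maps into the orbit of $x$, that is, a $K$-point of $W$. So
$$W\to X\times_ZQ$$
is bijective on geometric points. Both sides are étale over $X$, hence it is an isomorphism. The base change of $f$ by the étale cover $Q\to Z$ is therefore $q$, and $f$ is a geometric quotient.

Since $f$ is surjective and $X$ is quasi-compact over $S$, so is $Z$. Thus $Z$ is of finite type over $S$.

Finally, the proper morphism $\Psi$ factors through the surjection $G\times X\to X\times_ZX$. So $X\times_ZX\to X\times X$ is universally closed. This is the base change of the diagonal $Z\to Z\times Z$ by the universally submersive morphism $f\times f$. Hence the diagonal is universally closed. It is also a representable monomorphism, locally of finite type, so it is a closed immersion by (1.7.5). Thus $Z$ is separated over $S$. This proves (1.3), and with it (1.1). ∎

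## References

[Conrad05] B. Conrad, *The Keel–Mori theorem via stacks*, notes, 2005.

[EGA] A. Grothendieck and J. Dieudonné, *Éléments de géométrie algébrique IV*, Publ. Math. IHÉS 20, 24, 28, 32 (1964–67).

[Keel-Mori97] S. Keel and S. Mori, *Quotients by groupoids*, Ann. of Math. 145 (1997), 193–213. Numbering as in arXiv:alg-geom/9508012.

[Knutson71] D. Knutson, *Algebraic Spaces*, Lecture Notes in Math. 203, Springer, 1971.

[Kollár97] J. Kollár, *Quotient spaces modulo algebraic groups*, Ann. of Math. 145 (1997), 33–79. Numbering as in arXiv:alg-geom/9503007.

[Matsumura86] H. Matsumura, *Commutative Ring Theory*, Cambridge Univ. Press, 1986.

[Mumford-Fogarty82] D. Mumford and J. Fogarty, *Geometric Invariant Theory*, 2nd ed., Springer, 1982.

[Peng26] F. Peng, *Existence of coarse moduli superspaces for Deligne–Mumford superstacks*, arXiv:2609.25524.

[Rydh13] D. Rydh, *Existence and properties of geometric quotients*, J. Algebraic Geom. 22 (2013), 629–669.

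[SGA3] M. Demazure and A. Grothendieck, *Schémas en groupes I*, Exposé V by P. Gabriel, Lecture Notes in Math. 151, Springer, 1970.

[Stacks] *The Stacks Project*, stacks.math.columbia.edu. Besides the tags cited, see the sections "The finite part of a morphism" and "The Keel–Mori theorem".
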